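\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\T{\mathbb T}
\def\eps{\varepsilon}
\def\cN{\mathcal N}\def\cR{\mathcal R}
\def\one{\mathbf 1}\def\bn{\mathbf n}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Multiphase geometric optics for arbitrary times]{Multiphase geometric optics on arbitrary time intervals for the two-dimensional cubic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study superpositions of rapidly oscillating plane waves in the weakly nonlinear cubic Schr\"odinger equation on $\T^2$. Carles, Dumas and Sparber justified the multiphase WKB approximation in the Wiener algebra for as long as the amplitudes stay summable. We prove that they stay summable forever, for data of any size and without Sobolev regularity. The approximation therefore holds with error $O(\eps)$ on every bounded time interval, and it remains accurate up to times of order $\log\log(1/\eps)$. We also extend it from summable amplitudes to amplitudes in $\ell^p$, for every $p<2$. The proof rests on the incidence geometry of the resonant rectangles. As an application, we bound from below the lifespan of small periodic and almost periodic solutions.
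\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Four-wave mixing, as observed in nonlinear optics and in Bose--Einstein condensates, is modeled by the semi-classical equation
\begin{equation}\label{nls}
i\eps\partial_tu^\eps+\frac{\eps^2}{2}\Delta u^\eps=\lambda\eps|u^\eps|^2u^\eps,\qquad \lambda\in\R,\quad 0<\eps\ll1 .
\end{equation}
In one dimension, plane waves only shift each other's phases at leading order. In two dimensions, three waves whose wave vectors form a right angle create a fourth one, and finitely many waves can generate infinitely many \cite{CDS,CF}. Geometric optics describes this process as long as the amplitudes are summable. We show that the creation of modes never destroys summability in finite time.

\subsection{The formal approximation}
Let $\Gamma$ be a countable subgroup of $\R^2$, and let $\phi_k(t,x)=k\cdot x-t|k|^2/2$ for $k\in\Gamma$. For $\tau\in\R$ and functions $f,g,h$ on $\Gamma$, set
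\begin{gather*}
\cR_\tau=\{(k_1,k_2,k_3,k_4)\in\Gamma^4:\ k_1+k_3=k_2+k_4,\ (k_2-k_3)\cdot(k_4-k_3)=\tau\},\\
\cN_\tau(f,g,h)(k_1)=\sum_{k_2,k_3,k_4:\ (k_1,\dots,k_4)\in\cR_\tau}f(k_2)g(k_3)h(k_4).
\end{gather*}
We write $\cN=\cN_0$ and $\cN(f)=\cN(f,f,f)$. On $\cR_\tau$ we have $|k_1|^2-|k_2|^2+|k_3|^2-|k_4|^2=2\tau$. Hence, for $u^\eps=\sum_kb(t,k)e^{i\phi_k/\eps}$, equation \eqref{nls} reads
\begin{equation}\label{exact}
i\partial_tb=\lambda\sum_\tau e^{it\tau/\eps}\cN_\tau(b,\bar b,b),\qquad b(0)=\beta .
\end{equation}
Discarding the oscillating terms gives the \emph{amplitude system} and the approximate solution:
\begin{equation}\label{amp}
i\partial_ta=\lambda\cN(a,\bar a,a),\quad a(0)=\alpha;\qquad u^\eps_{\rm app}=\sum_{k\in\Gamma}a(t,k)e^{i\phi_k/\eps}.
\end{equation}
The elements of $\cR_0$ are the rectangles, with vertices listed in cyclic order \cite{CKSTT}. A rectangle is \emph{degenerate} if $k_3=k_2$ or $k_3=k_4$.

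\subsection{Setting, main result and outline}
Take $\Gamma=\Z^2$ and $1/\eps\in\N$, so that $x\in\T^2=(\R/2\pi\Z)^2$. Let $W\subset L^\infty(\T^2)$ be the Wiener algebra, normed by the sum of the moduli of the Fourier coefficients. We write $\|\cdot\|_p$ for the norm of $\ell^p$.

The main theorem of Carles, Dumas and Sparber \cite[Theorem 6.5]{CDS} gives $u^\eps-u^\eps_{\rm app}=O(\eps)$ in $W$, on any interval $[0,T]$ on which \eqref{amp} has a solution in $\ell^1$. For general data, their construction provides $T$ of order $(|\lambda|\|\alpha\|_1^2)^{-1}$. They reach arbitrary $T$ in dimension one and for two initial modes, where \eqref{amp} is solved explicitly, and they leave global existence in the general case open \cite[\S3.2]{CDS}. We remove the restriction on $T$ in dimension two.

\begin{theorem}\label{th:main}
Let $\lambda\in\R$ and $\alpha\in\ell^1(\Z^2)$. There is $C$, depending only on $\lambda$ and $\|\alpha\|_1$, with the following properties.

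\noindent $1.$ The system \eqref{amp} has a unique solution $a\in C^1(\R;\ell^1)$, and $\|a(t)\|_1\le\exp(Ce^{C|t|})$.

\noindent $2.$ Let $T,C_0>0$ be arbitrary, and suppose $\|u^\eps(0)-u^\eps_{\rm app}(0)\|_W\le C_0\eps$. For $\eps$ small enough, the solution of \eqref{nls} belongs to $C([0,T];W)$, and
\[
\sup_{0\le t\le T}\|u^\eps(t)-u^\eps_{\rm app}(t)\|_W\le C_1\eps,\qquad C_1=C_1(T,C_0,\lambda,\|\alpha\|_1).
\]

\noindent $3.$ If $u^\eps(0)=u^\eps_{\rm app}(0)$, then $u^\eps$ exists in $W$ and satisfies
\[
\|u^\eps(t)-u^\eps_{\rm app}(t)\|_W\le\eps\exp(Ce^{Ct})
\]
for all $t\ge0$ for which the right side is at most $1$. In particular, the error is at most $\sqrt\eps$ for $0\le t\le(2C)^{-1}\log\log(1/\eps)$ and $\eps$ small.
\end{theorem}

This follows from Theorem~\ref{th:general}, which also weakens the hypothesis: assertions 1 and 3 hold with $\ell^1$ replaced by $\ell^p$, for any $1\le p<2$, the error being measured by the $\ell^p$ norm of its Fourier coefficients. At $p=2$ the nonlinearity of \eqref{amp} is unbounded, by Bourgain's example; see \cite{B} and \cite[(1.1)]{HK}.

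The later works \cite{CF,CK} also use the approximation on a local time interval. For smooth data, arbitrary $T$ is within reach of known results. Indeed, \eqref{amp} conserves the $H^1$ norm and is globally well posed in $H^s$ for $s\ge1$ (Hani, Pausader, Tzvetkov and Visciglia \cite[\S4]{HPTV}), and $H^s\subset W$ for $s>1$. At lower regularity, the strongest results we know are those of Herr and Kwak \cite{HK,HK2}. They solve the cubic equation on $\T^2$ globally in $H^s$ for all $s>0$, for small mass or in the defocusing case. However, $W$ is contained in no $H^s$ with $s>0$, and for $s\le1$ an $H^s$ bound controls neither the norm of $W$ nor that of $L^\infty$.

We therefore order the modes by the size of their amplitudes, and never use the size of their wave vectors. The global bound is obtained in three steps. First, conservation of the Hamiltonian of \eqref{amp} controls the moments of the logarithm of the rank of a mode. Second, these moments control an $\ell^{q(t)}$ norm, where $q(t)<2$ tends to $2$ exponentially fast. Third, any bound in $\ell^q$ with $q<2$ improves, in finitely many steps, to a bound in the space of the data. The difficulty in the last step is that modes lying on two perpendicular lines generate a whole grid. We handle it with an auxiliary norm which measures concentration on lines.

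Our counting of rectangles builds on Pach and Sharir \cite{PS} and, above all, on Herr and Kwak \cite{HK}. The three types of vertices and the bounds \eqref{c1}--\eqref{c2} in the proof of Proposition~\ref{pr:bil} are due to the latter. We extract from them a bilinear estimate in which the logarithmic loss is confined to sets of comparable cardinality. Differentiating a norm with a moving exponent is a device of Gross \cite{G}, and the exponential loss is in the spirit of Bahouri and Chemin \cite{BC}.

Our results concern the cubic equation in two dimensions, with amplitudes independent of $x$. We make no claim about the other cases treated in \cite{CDS} (higher dimensions, higher powers, localized amplitudes on $\R^d$), nor about the optimality of the double exponential.

\subsection{An application to small solutions}
Consider
\begin{equation}\label{small}
i\partial_tv+\tfrac12\Delta v=\lambda|v|^2v,\qquad v(0,x)=\delta\sum_{k\in\Gamma}\alpha(k)e^{ik\cdot x},\quad x\in\R^2 .
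\end{equation}
Let $T_p(\delta)$ be the lifespan of $v$ as a solution with coefficients in $\ell^p(\Gamma)$; see \S\ref{ss:exact} for $p>1$. Picard iteration gives $T_1(\delta)\gtrsim\delta^{-2}$. This is also the time scale obtained in \cite{X} for quasi-periodic data with exponentially decaying coefficients.

\begin{theorem}\label{th:life}
$1.$ If $\Gamma=\Z^2$ and $\alpha\in\ell^p$, $1\le p<2$, then $T_p(\delta)\ge c\,\delta^{-2}\log\log(1/\delta)$ for small $\delta>0$, with $c=c(p,\lambda,\|\alpha\|_p)>0$.

\noindent $2.$ For every countable subgroup $\Gamma\subset\R^2$ and every $\alpha\in\ell^1(\Gamma)$, we have $\delta^2T_1(\delta)\to\infty$ as $\delta\to0$.
\end{theorem}

\subsection{Organization}
Section~\ref{s:count} counts resonances, and Section~\ref{s:frame} turns the counts into estimates for $\cN_\tau$. The amplitudes are constructed in Section~\ref{s:amp}. Up to that point $\Gamma$ is arbitrary. The approximation is justified in Section~\ref{s:just}, and Theorem~\ref{th:life} is proved in Section~\ref{s:life}. An appendix treats arbitrary real wave vectors.

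\section{Counting the resonances}\label{s:count}

Implicit constants in Sections~\ref{s:count} and~\ref{s:frame} are absolute unless indicated. We write $\jp n=1+n$. Functions on $\Gamma$ are extended by zero to $\R^2$.

\subsection{Layers and interpolation}
For $0\le\theta\le1$, let $\|f\|_{[\theta]}=\|f\|_q$ with $q=2/(1+\theta)$. This norm is nondecreasing in $\theta$. If $S$ is a linear operator with nonnegative kernel and $U,V\ge0$, two applications of H\"older's inequality give
\begin{equation}\label{interp}
\|S(U^{1-\theta}V^\theta)\|_{[\theta]}\le\|SU\|_2^{1-\theta}\|SV\|_1^\theta .
\end{equation}
We often take $U=f^{q/2}$ and $V=f^q$, so that $U^{1-\theta}V^\theta=f$.

A \emph{layering} is a sequence $(A_n)_{n\ge0}$ of disjoint subsets of $\Gamma$ with $\#A_n\le2^n$. Given $0\le f\in\ell^2$, list its support by nonincreasing values of $f$. If the support is finite, we allow finitely many zeros of $f$ at the end of the list. The \emph{layers of $f$} are the sets $A_n$ of points whose rank lies in $[2^n,2^{n+1})$. Put $c_n=c_n(f)=2^{n/2}\max_{A_n}f$, with $c_n=0$ if $A_n$ is empty. Then $f\le\sum_nc_n2^{-n/2}\one_{A_n}$. For $m\ge0$,
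\begin{equation}\label{layers}
\sum_n\jp n^mc_n^2\lesssim_m\sum_n\jp n^m\sum_{A_n}f^2,\qquad c_n\le2^{-\theta n/2}\|f\|_{[\theta]} .
\end{equation}
Indeed, $c_n^2\le2\sum_{A_{n-1}}f^2$ for $n\ge1$, and $2^n\max_{A_n}f^q\le\|f\|_q^q$. The first bound, applied to $f^{q/2}$ with $m=0$, gives
\begin{equation}\label{layersq}
\sum_n2^n\max_{A_n}f^q\lesssim\|f\|_q^q .
\end{equation}

\subsection{Points and lines}
The only nonelementary result we use is the Szemer\'edi--Trotter theorem \cite{ST}: between $m$ points and $l$ lines of $\R^2$ there are $O((ml)^{2/3}+m+l)$ incidences. In particular, for $r\ge2$, only $O(m^2/r^3+m/r)$ lines contain $r$ or more of the points.

\begin{lemma}\label{le:fix}
Let $\#B_i\le m_i$ for $i=2,3,4$. Let $\{i,j,l\}=\{2,3,4\}$, and assume $i\ne3$ or $\tau\ne0$. The number of elements of $\cR_\tau$ with $(k_2,k_3,k_4)\in B_2\times B_3\times B_4$ and $k_3\notin\{k_2,k_4\}$ is
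\[
\lesssim m_i\big((m_jm_l)^{2/3}+m_j+m_l\big).
\]
\end{lemma}

\begin{proof}
Fix $k_i$ and take it as the origin. If $i=4$, then $k_2$ lies on the line $\{z:z\cdot k_3=|k_3|^2-\tau\}$. A given line $\{z\cdot e=d\}$, $|e|=1$, arises only from $k_3=se$ with $s^2-\tau=sd$, hence at most twice. The case $i=2$ is symmetric. If $i=3$ and $\tau\neq0$, then $k_4$ lies on the line $\{z:z\cdot k_2=\tau\}$, and these lines are distinct. In each case we apply the Szemer\'edi--Trotter theorem.
\end{proof}

A \emph{marking} $L$ assigns to each $k\in\Gamma$ a line $L(k)$ through $k$.

\begin{lemma}\label{le:mark}
For every layering there is a marking such that each line $\ell$ contains at most $2^{1+n/2}$ points $k\in A_n$ with $L(k)\ne\ell$, for every $n$.
\end{lemma}

\begin{proof}
As long as some line contains more than $2^{n/2}$ unmarked points of $A_n$, mark these points with that line. At most $2^{n/2}$ lines are used. At the end, a line $\ell$ contains at most $2^{n/2}$ unmarked points of $A_n$, and it meets each used line other than $\ell$ at most once. Mark all remaining points arbitrarily.
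\end{proof}

\subsection{A bilinear estimate}
Put $[k,k']=(k-k',|k|^2-|k'|^2)$. For a function $F$ on $\Gamma^2$, define a seminorm by
\[
\|F\|_*^2=\sum_\omega\Big|\sum_{[k,k']=\omega}F(k,k')\Big|^2=\sum_{\cR_0}F(k_1,k_2)\overline{F(k_4,k_3)} .
\]
It is unchanged when the two variables are exchanged. The set $\cR_\tau$ is described by $[k_1,k_2]=[k_4,k_3]+(0,2\tau)$, so
\begin{equation}\label{cs}
\Big|\sum_{\cR_\tau}F(k_1,k_2)G(k_4,k_3)\Big|\le\|F\|_*\|G\|_* .
\end{equation}
The same holds with $k_2$ and $k_4$ exchanged, that is, for the other pair of opposite sides.

\begin{proposition}\label{pr:bil}
There is $\gamma>0$ with the following property. Let $(A_n)$, $(A'_n)$ be layerings, let $d,d'$ be nonnegative sequences, and let $0\le\Phi(n,n')\le d_nd'_{n'}$. If
\[
|F|\le\sum_{n,n'}2^{-(n+n')/2}\Phi(n,n')\one_{A_n\times A'_{n'}},
\]
then
\[
\|F\|_*^2\lesssim\|d\|_2^2\|d'\|_2^2+\sum_{n,n'}\jp{\min(n,n')}2^{-\gamma|n-n'|}\Phi(n,n')^2 .
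\]
\end{proposition}

\begin{proof}
We may assume $F\ge0$. Then $F\le f\otimes f'$, where $f=\sum d_n2^{-n/2}\one_{A_n}$ and $f'$ is defined likewise. Note that $\|f\|_2\le\|d\|_2$. The part of $F$ on the diagonal $k=k'$ has seminorm at most $\|f\|_2\|f'\|_2$, and we discard it.

A \emph{frame} is an unordered pair of perpendicular directions. Mark each of the two layerings by Lemma~\ref{le:mark}. Given a frame, call $k\in A_n$ \emph{heavy} if the direction of $L(k)$ belongs to the frame. If $k$ is not heavy, count the non-heavy points of $A_n$ on each of the two lines through $k$ with directions in the frame, and let $r(k)$ be the larger count. Thus $1\le r(k)\le2^{1+n/2}$. Call $k$ \emph{single} if $r(k)=1$, and \emph{rich} if $r(k)\geq 2$. Do the same for $(A'_n)$.

Split $F$ into nine parts, according to the types of $k$ and $k'$ in the frame containing the direction of $k-k'$. The squared seminorm of one part is a sum over rectangles with $k_1\ne k_2$, in which $k_1,k_4$ have the same type and $k_2,k_3$ have the same type. The terms with $k_1=k_4$ contribute at most $\|f\|_2^2\|f'\|_2^2$. It remains to consider nondegenerate rectangles.

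\smallskip\noindent\emph{Heavy vertices.} A heavy vertex determines the frame. If $k_1,k_4$ are heavy, or if $k_2,k_3$ are, each of the pairs $(k_1,k_3)$ and $(k_4,k_2)$ therefore determines the rectangle up to two choices. By the Cauchy--Schwarz inequality, the sum of $f(k_1)f'(k_3)\cdot f(k_4)f'(k_2)$ is at most $2\|f\|_2^2\|f'\|_2^2$.

\smallskip
Now let $R=R(\bn,\rho)$ count the nondegenerate rectangles without heavy vertex such that $k_i$ lies in the layer $n_i$ of its layering and $2^{\rho_i}\le r(k_i)<2^{\rho_i+1}$, where $\rho_i\ge0$ is an integer. For distinct $i,j,l$ and an absolute constant $C_*$,
\begin{align}
R&\le C_*2^{n_i+n_j+\rho_l}&&\text{if $k_i,k_j$ are adjacent},\label{c1}\\
R&\le C_*2^{2n_i-2\rho_i+\rho_j+\rho_l}&&\text{if $\rho_i\ge1$}.\label{c2}
\end{align}
To see this, note that once the frame and one vertex are known, an adjacent vertex $k_l$ has $O(2^{\rho_l})$ possible positions. Moreover, any three vertices form a path and determine the rectangle. This gives \eqref{c1}. For \eqref{c2}, the Szemer\'edi--Trotter theorem and $2^{\rho_i}\le2^{1+n_i/2}$ leave $O(2^{2n_i-3\rho_i})$ choices for the line on which $r(k_i)$ is attained. This line fixes the frame and leaves $O(2^{\rho_i})$ choices for $k_i$.

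\smallskip\noindent\emph{Four single vertices.} By \eqref{c1}, $R\lesssim2^{\min(n_1,n_3)+\min(n_2,n_4)}$. The contribution is
\[
\lesssim\sum_{\bn}2^{-(|n_1-n_3|+|n_2-n_4|)/2}d_{n_1}d'_{n_2}d'_{n_3}d_{n_4}\lesssim\|d\|_2^2\|d'\|_2^2 .
\]

In the remaining cases, let $\bar n$ be the mean of the $n_i$ and let $x_i=n_i-\bar n$, so that $\sum x_i=0$. If $R\neq0$, define $D$ by $R=C_*2^{2\bar n-D}$. Then \eqref{c1} and \eqref{c2} become, respectively,
\[
\text{(a)}\quad -x_i-x_j-\rho_l\le D,\qquad\qquad\text{(b)}\quad 2\rho_i-\rho_j-\rho_l-2x_i\le D .
\]
We claim that $\osc\bn+\osc\rho\lesssim D$, where $\osc=\max-\min$.

\smallskip\noindent\emph{Four rich vertices.} Adding (b) over the three cyclic permutations of $(i,j,l)$ gives $2x_m\le3D$ for the fourth index $m$. This holds for every $m$, so $D\ge0$ and $|x_m|\lesssim D$. Then (b), with $\rho_i$ maximal and $\rho_j$ minimal, gives $\osc\rho\lesssim D$.

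\smallskip\noindent\emph{Two rich vertices.} By symmetry, assume $\rho_1=\rho_4=0$. For $i\in\{2,3\}$, (b) gives $2\rho_i-2x_i\le D$, and (a) for the side $k_1k_4$ gives $x_2+x_3-\rho_i\le D$. Adding the first inequality to twice the second, we get $x_2,x_3\le3D/2$. The first inequality then gives $x_i\ge-D/2$ and $\rho_i\le2D$. Finally, (a) for the sides $k_1k_2$ (with $l=4$) and $k_3k_4$ (with $l=1$) gives $|x_1+x_2|=|x_3+x_4|\le D$. The claim follows.

\smallskip
Thus $R\lesssim2^{2\bar n-2\gamma(\osc\bn+\osc\rho)}$ for an absolute $\gamma>0$. Since $\min\rho\le1+\frac12\min\bn$, summation over $\rho$ bounds the contribution of the last two cases by a constant times
\[
\sum_{\bn}\jp{\min\bn}2^{-2\gamma\osc\bn}\,\Phi(n_1,n_2)\Phi(n_4,n_3).
\]
Bound the product by the sum of the two squares, and in each term sum over the two indices which do not occur in the square.
\end{proof}

\begin{corollary}\label{co:l2}
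Let $\#A\le2^n$ and $\#A'\le2^{n'}$. Let $S$ be the linear operator obtained by inserting $\one_A$ and $\one_{A'}$ in any two of the three arguments of $\cN_\tau$. Uniformly in $\tau$,
\[
\|Sf\|_2\lesssim\jp n^{1/2}\jp{n'}^{1/2}2^{(n+n')/2}\|f\|_2 .
\]
\end{corollary}

\begin{proof}
Apply Proposition~\ref{pr:bil} to the layers of $|f|$ and to the single layer $A$. This gives $\|f\otimes\one_A\|_*\lesssim\jp n^{1/2}2^{n/2}\|f\|_2$. Test $Sf$ against $g\in\ell^2$, and use \eqref{cs} with a pair of opposite sides which separates $A$ from $A'$.
\end{proof}

Summing over the layers of $f\ge0$, and using $\|f\|_2\le\sum c_n$, we obtain
\begin{equation}\label{quartic}
\|f\otimes f\|_*^2=\sum_{\cR_0}\prod_{i=1}^4f(k_i)\lesssim\Lambda(f)^4,\qquad\text{where }\Lambda(f)=\sum_n\jp nc_n(f).
\end{equation}

\subsection{Layers of very different sizes}
Given a layering, put
\[
K(\bn)=2^{-(n_1+\dots+n_4)/2}\,\#\big(\cR_0\cap(A_{n_1}\times\dots\times A_{n_4})\big).
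\]
Three vertices determine a rectangle. This fact and Corollary~\ref{co:l2} give
\begin{equation}\label{Ktriv}
K(\bn)\le2^{(n_1+\dots+n_4)/2-\max\bn},\qquad K(\bn)\lesssim\jp{\max\bn}.
\end{equation}
Call $\bn$ \emph{spread} if $\max\bn>10\min\bn$. Spread interactions carry no logarithmic loss.

\begin{proposition}\label{pr:spread}
For nonnegative sequences $d^1,\dots,d^4$,
\[
\sum_{\bn\ \rm spread}K(\bn)\prod_{i=1}^4d^i_{n_i}\lesssim\prod_{i=1}^4\|d^i\|_2 .
\]
\end{proposition}

\begin{proof}
Call a side with layers $n,n'$ \emph{balanced} if $\max(n,n')\le1.01\min(n,n')$. For unbalanced sides, $\jp{\min(n,n')}2^{-\gamma|n-n'|}$ is bounded. Hence \eqref{cs} and Proposition~\ref{pr:bil} handle all $\bn$ for which two opposite sides are unbalanced.

Otherwise two adjacent sides are balanced. Three of the indices then lie in $[m,\mu m]$, where $m$ is the least of the three and $\mu=1.01^2$. As $\bn$ is spread, the fourth index $m'$ satisfies $m'>10m$ or $m'<\mu m/10$. In the first case, \eqref{Ktriv} gives $K(\bn)\le2^{-m'/3}$. In the second case the rectangles are nondegenerate. Relabel them so that $k_4\in A_{m'}$. Lemma~\ref{le:fix} with $i=4$ gives
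\[
K(\bn)\lesssim2^{m'/2+4\mu m/3-3m/2}\le2^{-m/12}.
\]
In both cases $K(\bn)$ decays exponentially in $\max\bn$, and is therefore summable.
\end{proof}

\section{Estimates for the interaction terms}\label{s:frame}

\subsection{Concentration on lines}
Let $0<\theta\le1$ and $q=2/(1+\theta)$. A marking $L$ splits $\Gamma$ into the sets $\Gamma_\ell=\{k:L(k)=\ell\}\subset\ell$. Define
\[
Y_\theta(f)=\sup_L\Big(\sum_\ell\|f\|_{\ell^q(\Gamma_\ell)}^2\Big)^{1/2}.
\]
This is a norm, it is monotone in $|f|$, and $Y_\theta(f)\le\|f\|_q$. The next two estimates form a triangular system: the first is linear in $Y_\theta(f)$, and the second is linear in $\|f\|_q$.

\begin{proposition}\label{pr:tame}
Let $0\le f\in\ell^q$. Put $Y=Y_\theta(f)$, $\Lambda=\Lambda(f)$ and $Z=\sum_n\jp n2^{\theta n/3}c_n(f)$. Uniformly in $\theta$,
\begin{align}
Y_\theta(\cN(f))&\lesssim\Lambda^2Y+Z^3,\label{tameY}\\
\|\cN(f)\|_q&\lesssim\Lambda^2\|f\|_q+\Lambda Y^2+Z^2Y+Z^3.\label{tameX}
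\end{align}
\end{proposition}

Degenerate rectangles contribute at most $2\|f\|_2^2f\le2\Lambda^2f$ to $\cN(f)$, so both proofs consider only nondegenerate ones. We denote by $A_{n_i}$ the layer of $f$ containing $k_i$, and put $m_i=2^{n_i}$.

\begin{proof}[Proof of \eqref{tameY}]
Fix any marking $L$. Consider first the rectangles with $k_2\in L(k_1)$; those with $k_4\in L(k_1)$ are symmetric. For distinct parallel lines $\ell,\ell'$, let
\[
M(\ell,\ell')=\sum_{k\in\ell}f(k)f(\pi_{\ell'}k),
\]
where $\pi_{\ell'}$ is the orthogonal projection onto $\ell'$. The contribution at $k_1\in\Gamma_\ell$ is at most $\sum_{\ell'}M(\ell,\ell')f(\pi_{\ell'}k_1)$. Its norm in $\ell^q(\Gamma_\ell)$ is at most
\[
\sum_{\ell'}M(\ell,\ell')\|f\|_{\ell^q(\ell')}\le Y\Big(\sum_{\ell'}M(\ell,\ell')^2\Big)^{1/2},
\]
because the parallels to $\ell$ define a marking. Expanding the squares gives $\sum_{\ell,\ell'}M(\ell,\ell')^2\le\|f\otimes f\|_*^2$. By \eqref{quartic}, these rectangles contribute $O(\Lambda^2Y)$.

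For the rectangles with $k_2,k_4\notin L(k_1)$, fix $n_2,n_3,n_4$ and put $m=m_2m_3m_4$. Let $G(k_1)$ count those with first vertex $k_1$, so that $\|G\|_1\le m$. Given $\ell=L(k_1)$ and two of the vertices $k_2,k_3,k_4$, there are at most two choices for $k_1$. Indeed, if $k_2,k_4$ are given, then $k_1$ lies on the circle with diameter $k_2k_4$. If $k_2,k_3$ are given, then $k_1$ lies on a known line through $k_2$, which differs from $\ell$. The case of $k_4,k_3$ is the same. Hence $\|G\|_{\ell^1(\Gamma_\ell)}\le2m^{2/3}$, and $\sum_\ell\|G\|_{\ell^1(\Gamma_\ell)}^2\le2m^{5/3}$. H\"older's inequality and Corollary~\ref{co:l2} give
\[
\Big(\sum_\ell\|G\|^2_{\ell^q(\Gamma_\ell)}\Big)^{1/2}\le\|G\|_2^{1-\theta}(2m^{5/3})^{\theta/2}\lesssim\jp{n_2}\jp{n_3}m^{1/2+\theta/3}.
\]
Multiplying by $m^{-1/2}c_{n_2}c_{n_3}c_{n_4}$ and summing, we get $O(Z^3)$.
\end{proof}

\begin{proof}[Proof of \eqref{tameX}]
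Let $L$ be the marking given by Lemma~\ref{le:mark} for the layers of $f$. Put $y_\ell=\|f\|_{\ell^q(\Gamma_\ell)}$, so that $\sum y_\ell^2\le Y^2$. For $i\in\{2,4\}$, call $k_i$ \emph{aligned} if $k_3\in L(k_i)$.

\smallskip\noindent\emph{Both vertices are aligned.} The lines $\ell=L(k_2)$ and $\ell'=L(k_4)$ are perpendicular and meet at $k_3$. For fixed $\ell,\ell'$, the map $(k_2,k_4)\mapsto k_1$ is injective. The contribution of this pair of lines therefore has norm at most $f(\ell\cap\ell')y_\ell y_{\ell'}$. When $\ell$ runs through the lines of a direction $e$, and $\ell'$ through the perpendicular lines, the points $\ell\cap\ell'$ are distinct. So the total is at most
\[
\|f\|_2\sum_e\Big(\sum_{\ell\parallel e}y_\ell^2\Big)^{1/2}\Big(\sum_{\ell'\perp e}y_{\ell'}^2\Big)^{1/2}\le\Lambda Y^2 .
\]

\smallskip\noindent\emph{Exactly one vertex is aligned,} say $k_4$. Fix $n_2,n_3$ and put $m=m_2m_3$. Let $Sh(k_1)$ be the sum of $h(k_4)$ over these rectangles. For a line $\ell$, let $w_\ell$ count the pairs $(k_2,k_3)\in A_{n_2}\times A_{n_3}$ with $k_3=\pi_\ell k_2\notin L(k_2)$. Such a pair determines $\ell$, so $\sum w_\ell\le m$. By Lemma~\ref{le:mark},
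\[
w_\ell\le\min(m_2,2m_3m_2^{1/2})\le2m^{2/3}.
\]
It follows that
\[
\|Sh\|_1\le\sum_\ell w_\ell\|h\|_{\ell^1(\Gamma_\ell)}\lesssim m^{5/6}\Big(\sum_\ell\|h\|_{\ell^1(\Gamma_\ell)}^2\Big)^{1/2}.
\]
On $\Gamma_\ell$, put $U=y_\ell(f/y_\ell)^{q/2}$ and $V=y_\ell(f/y_\ell)^q$, or $U=V=0$ if $y_\ell=0$. Then $f=U^{1-\theta}V^\theta$ and $\|U\|_{\ell^2(\Gamma_\ell)}=\|V\|_{\ell^1(\Gamma_\ell)}=y_\ell$. By \eqref{interp} and Corollary~\ref{co:l2},
\[
\|Sf\|_q\lesssim\jp{n_2}\jp{n_3}m^{1/2+\theta/3}Y.
\]
Multiplying by $m^{-1/2}c_{n_2}c_{n_3}$ and summing, we get $O(Z^2Y)$.

\smallskip\noindent\emph{No vertex is aligned.} By symmetry, assume $n_2\le n_4$. Let $R$ count these rectangles for given $n_2,n_3,n_4$. Lemma~\ref{le:mark} gives $R\le2m_2m_3m_4^{1/2}$, and Lemma~\ref{le:fix} gives $R\lesssim m_2((m_3m_4)^{2/3}+m_3+m_4)$. Since $\min(m_4,m_3m_4^{1/2})\le(m_3m_4)^{2/3}$, we obtain
\[
R\lesssim m_2\big((m_3m_4)^{2/3}+m_3\big).
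\]
If $n_3\le2n_4$, then $R\lesssim(m_2m_3m_4)^{5/6}$. Interpolating this $\ell^1$ bound with Corollary~\ref{co:l2}, as for $G$ above, gives a total of $O(Z^3)$.

If $n_3>2n_4$, then $R\lesssim(m_2m_4)^{1/2}m_3$. Fix $n_2,n_4$, and let $Sh(k_1)$ be the sum of $h(k_3)$ over these rectangles, for all $n_3>2n_4$ together. By \eqref{layersq}, $\|S(f^q)\|_1\lesssim(m_2m_4)^{1/2}\|f\|_q^q$. By \eqref{interp} and Corollary~\ref{co:l2},
\[
\|Sf\|_q\lesssim\jp{n_2}\jp{n_4}(m_2m_4)^{1/2}\|f\|_q.
\]
Multiplying by $(m_2m_4)^{-1/2}c_{n_2}c_{n_4}$ and summing, we get $O(\Lambda^2\|f\|_q)$.
\end{proof}

\subsection{Recovering summability}
From now on $p\in[1,2)$ is fixed, and $\theta_p=2/p-1$.

\begin{proposition}\label{pr:boot}
Let $0<\theta_0\le\theta_p$. Let $f,h\in C([0,T];\ell^p)$ be nonnegative, and suppose that on $[0,T]$
\[
f(t)\le h(t)+\int_0^t\cN(f(t'))\,dt',\qquad\|h(t)\|_p\le3,\qquad\|f(t)\|_{[\theta_0]}\le3 .
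\]
Then $\|f(t)\|_p\le\exp\big(C(1+T)\theta_0^{-C}\big)$ on $[0,T]$, with $C$ absolute.
\end{proposition}

\begin{proof}
Let $\vartheta_j=\min(\theta_p,(4/3)^j\theta_0)$ and $X_j=2+\sup_{[0,T]}\|f\|_{[\vartheta_j]}$, so that $X_0\le5$. Apply Proposition~\ref{pr:tame} with $\theta=\vartheta_{j+1}$. Since $\vartheta_{j+1}/3-\vartheta_j/2\le-\theta_0/18$, \eqref{layers} gives $\Lambda\lesssim\theta_0^{-2}$ and $Z\lesssim\theta_0^{-2}X_j$.

Put $D=\exp(C(1+T)\theta_0^{-4})$ with $C$ large. Gronwall's lemma and \eqref{tameY} give $Y_{\vartheta_{j+1}}(f(t))\le DX_j^3$. Gronwall's lemma and \eqref{tameX} then give $X_{j+1}\le D^3X_j^6$. Hence $\log X_j\lesssim6^j\log D$. Finally, $\vartheta_j=\theta_p$ for some $j\lesssim1+\log(1/\theta_0)$.
\end{proof}

\subsection{Trilinear bounds}

\begin{lemma}\label{le:tri}
$1.$ For $0<\theta\le1$, and with the three arguments of $\cN$ in any order,
\[
\|\cN(f,g,h)\|_{[\theta/2]}\lesssim\theta^{-4}\|f\|_{[\theta/2]}\|g\|_{[\theta]}\|h\|_{[\theta]} .
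\]
$2.$ With $r=2/\theta_p$,
\[
\Big(\sum_\tau\|\cN_\tau(f,g,h)\|_p^r\Big)^{1/r}\lesssim_p\|f\|_p\|g\|_p\|h\|_p .
\]
\end{lemma}

\begin{proof}
1. The operator $S$ of Corollary~\ref{co:l2} has norm at most $2^{n+n'}$ on $\ell^1$. By \eqref{interp}, its norm for $\|\cdot\|_{[\theta/2]}$ is $\lesssim\jp n\jp{n'}2^{(1+\theta/2)(n+n')/2}$. Sum over the layers of $|g|$ and $|h|$, using \eqref{layers} and $\sum\jp n2^{-\theta n/4}\lesssim\theta^{-2}$.

2. By homogeneity and monotonicity we may take $f=g=h\ge0$ and $\|f\|_p=1$. The term $\tau=0$ is bounded by \eqref{tameX} and \eqref{layers}. For $\tau\ne0$, let $n\le n'\le n''$ be the layers of the three arguments, in one of the six possible orders. Let $R_\tau$ count the corresponding elements of $\cR_\tau$. Then $\sum_\tau R_\tau\le2^{n+n'+n''}$, while $R_\tau\lesssim2^{n+n'/3+n''}$ by Lemma~\ref{le:fix}. Thus
\[
\Big(\sum_{\tau\ne0}R_\tau^2\Big)^{1/2}\lesssim2^{n+2n'/3+n''}.
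\]
Let $S_\tau$ be obtained by inserting $\one_{A_n}$ and $\one_{A_{n'}}$ in $\cN_\tau$ and restricting the remaining argument to $\bigcup_{n''\ge n'}A_{n''}$. By \eqref{layersq}, $(\sum_{\tau\ne0}\|S_\tau(f^p)\|_1^2)^{1/2}\lesssim2^{n+2n'/3}$. By \eqref{interp} and Corollary~\ref{co:l2},
\[
\Big(\sum_{\tau\ne0}\|S_\tau f\|_p^r\Big)^{1/r}\lesssim\jp{n'}2^{(n+n')/p-\theta_pn'/3}.
\]
Since $f\le2^{-n/p}$ on $A_n$, the sum over $n\le n'$ converges.
\end{proof}

\section{Global analysis of the amplitude system}\label{s:amp}

Constants may now depend on $p$. The case $\lambda=0$ is trivial. If $\lambda\ne0$ and $\|\alpha\|_p\le R$, divide the unknowns by $R$ and multiply $t$ and $\eps$ by $|\lambda|R^2$. This reduces \eqref{exact} and \eqref{amp} to the case
\begin{equation}\label{norm}
|\lambda|=1,\qquad\|\alpha\|_p\le1 .
\end{equation}
Negative times are obtained by complex conjugation, so we take $t\ge0$.

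\begin{theorem}\label{th:amp}
Let $\Gamma\subset\R^2$ be a countable subgroup, let $1\le p<2$, and assume \eqref{norm}. Then \eqref{amp} has a unique solution $a\in C^1(\R;\ell^p)$. There are $B,C$, depending only on $p$, such that $\theta(T):=\frac12e^{-B(1+T)}\le\theta_p$ and
\[
\|a(t)\|_{[\theta(T)]}\le2,\qquad\|a(t)\|_p\le\exp(Ce^{CT})\qquad(0\le t\le T).
\]
\end{theorem}

We first prove these bounds for the truncated system
\begin{equation}\label{trunc}
i\partial_ta=\lambda\one_\Omega\,\cN(a,\bar a,a),\qquad a(0)=\one_\Omega\alpha,
\end{equation}
uniformly in the finite set $\Omega\subset\Gamma$. This is a finite-dimensional Hamiltonian system, with Hamiltonian $\frac\lambda2\|a\otimes\bar a\|_*^2$, and it conserves $\|a\|_2$. Its solution is therefore global. By \eqref{layers} and \eqref{quartic} at $t=0$,
\begin{equation}\label{cons}
\|a(t)\|_2\le1,\qquad\|a(t)\otimes\bar a(t)\|_*\lesssim1 .
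\end{equation}
In the next two lemmas, $a$ solves \eqref{trunc} and $a_i=a(t,k_i)$. The symbols $A_n$, $c_n$ and $K$ refer to the layers of $|a(t)|$.

\subsection{Logarithmic moments}

\begin{lemma}\label{le:mom}
We have $c_n\le Ce^{Ct}\jp n^{-60}$ for all $n$ and all $t\ge0$.
\end{lemma}

\begin{proof}
Let $w_n=\jp n^{120}$. Each ordering of $\Omega$ defines layers, and hence a smooth function $\sum_nw_n\sum_{A_n}|a(t)|^2$ of $t$. Let $E(t)$ be the minimum of these finitely many functions. It is attained by ordering $\Omega$ by nonincreasing $|a(t)|$. Thus $E$ is locally Lipschitz, and its upper right derivative is at most the derivative computed with this ordering frozen. Using the symmetry $(k_1,k_2,k_3,k_4)\mapsto(k_2,k_1,k_4,k_3)$, we get, almost everywhere,
\[
E'\le2\lambda\IM\sum_{\cR_0}w_{n_1}\bar a_1a_2\bar a_3a_4=\lambda\IM\sum_{\cR_0}(w_{n_1}-w_{n_2})\bar a_1a_2\bar a_3a_4 ,
\]
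where $k_i\in A_{n_i}$. Put $d_n=w_n^{1/2}c_n$. By \eqref{layers}, $\|d\|_2^2\lesssim E$, $\|c\|_2\lesssim1$ and $E(0)\lesssim1$.

Consider the terms with $\max(n_1,n_2)\le10\min(n_1,n_2)$. This condition involves only $k_1$ and $k_2$. By \eqref{cs}, their sum is at most $\|F\|_*\|a\otimes\bar a\|_*$ in modulus, where $F$ is $(w_{n_1}-w_{n_2})\bar a_1a_2$ restricted to such pairs. For these pairs,
\[
|w_n-w_{n'}|c_nc_{n'}\lesssim\frac{|n-n'|}{\jp n}\,d_nd_{n'}\lesssim d_nd_{n'} .
\]
The factor $|n-n'|/\jp n$ compensates the loss in Proposition~\ref{pr:bil}, which gives $\|F\|_*\lesssim\|d\|_2^2$. By \eqref{cons}, these terms contribute $O(E)$.

For the other terms $\bn$ is spread, and we bound $|w_{n_1}-w_{n_2}|$ by $w_{\max\bn}$. If the second largest index is at least $\frac14\max\bn$, then $w_{\max\bn}\lesssim(w_{n_i}w_{n_j})^{1/2}$ for some $i\ne j$. Proposition~\ref{pr:spread} bounds this part by a constant times $\|d\|_2^2\|c\|_2^2\lesssim E$. Otherwise $K(\bn)\le2^{-\max\bn/8}$ by \eqref{Ktriv}, and the contribution is $O(1)$.

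Hence $E'\lesssim1+E$, and the lemma follows from $d_n^2\lesssim E$.
\end{proof}

\subsection{A bound with a moving exponent}

\begin{lemma}\label{le:lose}
Let $\sigma(t)=e^{-B(1+t)}$ and $q(t)=2-\sigma(t)$. If $B=B(p)$ is large enough, then $Q(t):=\sum_k|a(t,k)|^{q(t)}<2$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $M(t)=Ce^{Ct}\ge1$ be the factor in Lemma~\ref{le:mom}. Take $B$ so large that $q\ge\max(p,3/2)$ and $\sigma M\le1$ for all $t\geq0$. The implicit constants below do not depend on $B$. The function $Q$ is $C^1$ and $Q(0)\le1$. It suffices to show that $Q'(t)<0$ whenever $Q(t)=2$, and we fix such a time.

Put $f=|a|\le1$, $\theta=2/q-1$ and $\psi(u)=u^{q-1}-u\geq0$ for $0\le u\le1$. Since $\sum_{\cR_0}\bar a_1a_2\bar a_3a_4$ is real, we may subtract it when differentiating, and
\[
Q'\le-B\sum_k\sigma f^q\log(1/f)+2\sum_{\cR_0}\psi(f(k_1))f(k_2)f(k_3)f(k_4).
\]
As $\sigma\log(1/u)\ge1-u^\sigma$, the first term is at most $-B(Q-\|f\|_2^2)\le-B$. It remains to bound the last sum by a constant independent of $B$.

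\smallskip\noindent\emph{Spread terms.} Let $g=f^{q/2}$ and $g_i=g(k_i)$. The function $g$ has the same layers as $f$, and $\|g\|_2^2=2$. The summand is at most
\[
f(k_1)^{q-1}f(k_2)f(k_3)f(k_4)=(g_1g_2g_3g_4)^{1-\theta}(g_2^2g_3^2g_4^2)^\theta .
\]
By H\"older's inequality and Proposition~\ref{pr:spread}, the sum of these terms is $\lesssim\|g\|_2^{4(1-\theta)+6\theta}\lesssim1$.

\smallskip\noindent\emph{Other terms.} On $A_n$ we have $f\le2^{1-n/q}$. Since $q-1\ge1/2$, this implies
\[
\psi(f)\le\sigma f^{q-1}\log(1/f)\lesssim\sigma\jp n2^{-(1-\theta)n/2}\quad\text{on }A_n .
\]
The sum of the terms which are not spread is therefore
\begin{equation}\label{nonspread}
\lesssim\sigma\sum_{\bn\ \rm not\ spread}\jp{n_1}K(\bn)2^{\theta n_1/2}c_{n_2}c_{n_3}c_{n_4}.
\end{equation}
By Lemma~\ref{le:fix}, there are $O(2^{n_2+n_3+n_4-\frac23\min\bn})$ nondegenerate rectangles with layers $\bn$. The degenerate ones, at most $2^{n_3}(2^{n_2}+2^{n_4})$ in number, obey the same bound. Using $\min\bn\ge n_2/10$ and \eqref{Ktriv}, we find
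\[
K(\bn)2^{\theta n_1/2}=K(\bn)^{1-\theta}\big(K(\bn)2^{n_1/2}\big)^\theta\lesssim\jp{n_2}\,2^{\theta(13n_2/30+n_3/2+n_4/2)} .
\]
By \eqref{layers}, $c_n\lesssim2^{-\theta n/2}$. We use this for $c_{n_3}$ and $c_{n_4}$. For $c_{n_2}$ we combine it with Lemma~\ref{le:mom}:
\[
c_{n_2}\lesssim\big(2^{-\theta n_2/2}\big)^{13/15}\big(M\jp{n_2}^{-60}\big)^{2/15}\le2^{-13\theta n_2/30}M\jp{n_2}^{-8}.
\]
For each $n_2$ there are $O(\jp{n_2}^3)$ choices of the other indices. So \eqref{nonspread} is $\lesssim\sigma M\sum\jp{n_2}^{-3}\lesssim1$.
\end{proof}

\subsection{Construction of the amplitudes}

\begin{proof}[Proof of Theorem~\ref{th:amp}]
Denote by $a_\Omega$ the solution of \eqref{trunc}. For $t\le T$ we have $\theta(T)=\sigma(T)/2\le2/q(t)-1\le\theta_p$. So Lemma~\ref{le:lose} gives the first bound for $a_\Omega$. Proposition~\ref{pr:boot}, with $f=|a_\Omega|$, $h=|\alpha|$ and $\theta_0=\theta(T)$, gives the second.

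By Lemma~\ref{le:tri}, $\cN$ is a bounded trilinear map on $\ell^p$. Hence \eqref{amp} has a unique maximal solution $a$ in $\ell^p$. On a compact subinterval of its interval of existence,
\[
(a-a_\Omega)(t)=(1-\one_\Omega)a(t)-i\lambda\one_\Omega\int_0^t\big(\cN(a,\bar a,a)-\cN(a_\Omega,\bar a_\Omega,a_\Omega)\big)dt' .
\]
The first term tends to zero in $\ell^p$, uniformly in $t$, as $\Omega$ increases to $\Gamma$. By Gronwall's lemma, $a_\Omega\to a$. Thus $a$ satisfies both bounds, and in particular it is global.
\end{proof}

\section{Justification of the approximation}\label{s:just}

In this section $\Gamma=\Z^2$, so that $\tau\in\Z$ in \eqref{exact}. That equation makes sense for every $\eps>0$.

\subsection{The exact solution}\label{ss:exact}
We use the fast time $s=t/\eps$ and a simple variant of Bourgain's spaces \cite{B}. For an interval $I=[s_0,s_0+\delta]$ with $0<\delta\le2\pi$, let $X(I)$ consist of the functions on $I$ of the form
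\[
z(s)=\sum_{\mu\in\frac12\Z}z_\mu e^{i\mu s},\qquad\sum_\mu\|z_\mu\|_p<\infty .
\]
With the infimum of the last sum as its norm, $X(I)$ is a Banach space embedded in $C(I;\ell^p)$. Define
\[
\mathcal D(z^1,z^2,z^3)(s)=\sum_{\tau\in\Z}\int_{s_0}^se^{i\tau s'}\cN_\tau\big(z^1,\overline{z^2},z^3\big)(s')\,ds' .
\]
We claim that, with $r=2/\theta_p$,
\begin{equation}\label{duh}
\|\mathcal D(z^1,z^2,z^3)\|_{X(I)}\lesssim\delta^{1/r}\prod_{j=1}^3\|z^j\|_{X(I)} .
\end{equation}
To prove this, consider $\chi_\nu(s)=\int_{s_0}^se^{i\nu s'}ds'$, $\nu\in\frac12\Z$, in the scalar version of $X(I)$, which is a Banach algebra. By translation, take $s_0=0$. Clearly $\|\chi_\nu\|\le2/|\nu|$. The function $s$ has norm at most $\delta$, because it is the restriction of the $4\pi$-periodic tent $(\delta-|s-\delta|)_+$, a translate of a function with nonnegative Fourier coefficients. Taylor expansion then gives $\|\chi_\nu\|\le2\delta$ for $|\nu|\delta\le1$. Thus $\|\chi_\nu\|\le2\min(\delta,1/|\nu|)$, and this sequence has norm $O(\delta^{1/r})$ in $\ell^{r/(r-1)}(\frac12\Z)$. Now \eqref{duh} follows by expanding the $z^j$, and applying H\"older's inequality in $\tau$ and Lemma~\ref{le:tri}.

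A \emph{solution in $\ell^p$} of \eqref{exact} is a function $b$ such that, on each interval $I$ of some subdivision, $z(s)=b(\eps s)$ belongs to $X(I)$ and satisfies $z=z(s_0)-i\lambda\eps\mathcal D(z,z,z)$. Solutions are unique, by \eqref{duh} on successive short intervals.

\begin{remark}
For $p=1$ this is the usual solution in the Wiener algebra. For any $p<2$, the function $\sum_kz(s,k)e^{i\phi_k(s,y)}$ has norm $O(\|z\|_{X(I)})$ in $L^4(I\times\T^2)$. Indeed, for constant $z$, the integral of the fourth power of its modulus over a period is $(2\pi)^3\|z\otimes\bar z\|_*^2$, and \eqref{quartic} applies. By density, solutions in $\ell^p$ satisfy \eqref{nls} in the sense of distributions.
\end{remark}

\begin{proposition}\label{pr:step}
Let $|\lambda|=1$. There is $c=c(p)>0$ such that, if $\|b(t_0)\|_p\le M$ and $\eps M^2\le c$, the solution exists on $[t_0,t_0+2\pi\eps]$ and satisfies there
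\begin{gather*}
\|b(t)-b(t_0)\|_p\lesssim\eps M^3,\\
\big\|b(t_0+2\pi\eps)-b(t_0)+2\pi i\lambda\eps\,\cN(b,\bar b,b)(t_0)\big\|_p\lesssim\eps^2M^5 .
\end{gather*}
\end{proposition}

\begin{proof}
Put $z_0=b(t_0)$. By \eqref{duh} with $\delta=2\pi$, the contraction principle gives a solution with $z-z_0=O(\eps M^3)$ in $X(I)$. Hence $z=z_0-i\lambda\eps\mathcal D(z_0,z_0,z_0)+O(\eps^2M^5)$. At $s=s_0+2\pi$, all terms of $\mathcal D(z_0,z_0,z_0)$ with $\tau\ne0$ vanish.
\end{proof}

\subsection{The error estimate}

\begin{theorem}[Approximation in $\ell^p$ on arbitrary time intervals]\label{th:general}
Let $1\le p<2$, $\lambda\in\R$ and $R>0$. There is $C=C(p,\lambda,R)$ such that the following holds. Let $\alpha,\beta\in\ell^p(\Z^2)$ with $\|\alpha\|_p\le R$, and let $a$ be the global solution of \eqref{amp}. Let $T\geq0$ and $\eps>0$ satisfy
\[
\eta:=\eps+\|\beta-\alpha\|_p\le\exp(-Ce^{CT}).
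\]
Then \eqref{exact} has a unique solution $b$ in $\ell^p$ on $[0,T]$, and
\[
\sup_{0\le t\le T}\|b(t)-a(t)\|_p\le\eta\exp(Ce^{CT}).
\]
\end{theorem}

\begin{proof}
We may assume \eqref{norm}. Below, $M_0,\dots,M_3\ge1$ are quantities of the form $\exp(C'e^{C'T})$ with $C'=C'(p)$. The constant $C$ is chosen last, so that
\[
\eps M_0^2\le c,\qquad\eta M_2M_3\le\tfrac12 .
\]
Put $w=b-a$. Suppose that $b$ exists and that $\|w\|_p\le1$ on $[0,T']$, for some $T'\le T$. By Theorem~\ref{th:amp}, $\|b\|_p\le M_0$ on this interval. We shall prove that $\|w\|_p\le\eta M_2M_3$ there. Since Proposition~\ref{pr:step} extends $b$ by the fixed time $2\pi\eps$, the theorem then follows by continuity.

\smallskip\noindent\emph{The remainder.} Let $\mathcal E(t)=b(t)-\beta+i\lambda\int_0^t\cN(b,\bar b,b)\,dt'$. By Proposition~\ref{pr:step} and Lemma~\ref{le:tri}, the increment of $\mathcal E$ is $O(\eps^2M_0^5)$ over an interval of length $2\pi\eps$, and $O(\eps M_0^3)$ over a shorter one. So $h=|\beta-\alpha|+|\mathcal E|$ satisfies $\|h(t)\|_p\le\eta M_1$. Pointwise on $\Z^2$,
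\begin{equation}\label{wineq}
|w(t)|\le h(t)+\int_0^t\big(\cN(|a|+|w|)-\cN(|a|)\big)\,dt' .
\end{equation}

\smallskip\noindent\emph{The error in a weak norm.} Let $\theta=\theta(T)$. Then $\|a\|_{[\theta]}\le2$ and $\|w\|_{[\theta]}\le1$. By the first part of Lemma~\ref{le:tri}, the integrand in \eqref{wineq} is $O(\theta^{-4}\|w\|_{[\theta/2]})$ in the norm $\|\cdot\|_{[\theta/2]}$. Gronwall's lemma gives
\[
\|w(t)\|_{[\theta/2]}\le\kappa:=\eta M_2,\qquad\text{with }M_2\ge M_1 .
\]

\smallskip\noindent\emph{The error in $\ell^p$.} Put $f=|a|+|w|/\kappa$. Since $\kappa\le1$, expanding by trilinearity shows that
\[
\cN(|a|)+\kappa^{-1}\big(\cN(|a|+|w|)-\cN(|a|)\big)\le\cN(f).
\]
With \eqref{amp} and \eqref{wineq}, this gives $f(t)\le|\alpha|+h(t)/\kappa+\int_0^t\cN(f)\,dt'$. Moreover $\||\alpha|+h/\kappa\|_p\le2$ and $\|f\|_{[\theta/2]}\le3$. Proposition~\ref{pr:boot} yields $\|f\|_p\le M_3$, and so $\|w\|_p\le\eta M_2M_3$.
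\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assertion 1 is Theorem~\ref{th:amp} with $p=1$. Assertion 3 is Theorem~\ref{th:general} with $p=1$, $\beta=\alpha$ and $T=t$, because $\|u^\eps-u^\eps_{\rm app}\|_W=\|b-a\|_1$.

For assertion 2, let $v^\eps$ be the solution with initial value $u^\eps_{\rm app}(0)$. By assertions 1 and 3, for small $\eps$ it is bounded in $C([0,T];W)$ and lies within $O(\eps)$ of $u^\eps_{\rm app}$. The free evolution is an isometry of the algebra $W$. Duhamel's formula and Gronwall's lemma therefore give $\|u^\eps(t)-v^\eps(t)\|_W=O(\eps)$, as long as $t\le T$ and this norm is at most $1$. For small $\eps$, the bound extends to $[0,T]$ by continuity.
\end{proof}

\section{Proof of the lifespan bounds}\label{s:life}

\begin{proof}[Proof of Theorem~\ref{th:life}]
Put $\eps=\delta^2$. The function
\[
v(t,x)=\delta\sum_kb(\eps t,k)e^{i\phi_k(t,x)}
\]
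solves \eqref{small} exactly when $b$ solves \eqref{exact} with $\beta=\alpha$. So $T_p(\delta)\ge T\delta^{-2}$ whenever $b$ exists on $[0,T]$. For the first assertion, apply Theorem~\ref{th:general} with $T=C^{-1}\log(C^{-1}\log(1/\eps))$. For the second, apply Theorem~\ref{th:ap} below with $T$ arbitrarily large.
\end{proof}

\appendix
\section{Arbitrary wave vectors}

Every countable set of wave vectors in $\R^2$ lies in a countable subgroup $\Gamma$, but the nonzero values of $\tau$ may then accumulate at $0$. Giving up the rate of convergence is a familiar way to avoid a small divisor condition; compare \cite{JMR,CDS2}. The new point here is that $T$ is arbitrary.

\begin{theorem}\label{th:ap}
Let $\Gamma\subset\R^2$ be any countable subgroup, let $\lambda\in\R$, and let $\beta^\eps\to\alpha$ in $\ell^1(\Gamma)$ as $\eps\to0$. For every $T>0$, the solution $b^\eps$ of \eqref{exact} with data $\beta^\eps$ exists in $C([0,T];\ell^1)$ for small $\eps$, and
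\[
\|u^\eps-u^\eps_{\rm app}\|_{L^\infty([0,T]\times\R^2)}\le\sup_{0\le t\le T}\|b^\eps(t)-a(t)\|_1\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{th:amp}, $m(k)=|\alpha(k)|+\int_0^T|\partial_ta(t,k)|\,dt$ is summable. Let
\[
\mathcal E^\eps(t)=\sum_{\tau\ne0}\int_0^te^{it'\tau/\eps}\cN_\tau(a,\bar a,a)\,dt' .
\]
Estimating each term either directly or after an integration by parts, we get
\[
\sup_{[0,T]}\|\mathcal E^\eps\|_1\lesssim\sum_{\tau\ne0}\min\Big(T,\frac{\eps}{|\tau|}\Big)\|\cN_\tau(m,m,m)\|_1 .
\]
This tends to zero by dominated convergence, since $\sum_\tau\|\cN_\tau(m,m,m)\|_1=\|m\|_1^3$. As long as $w=b^\eps-a$ satisfies $\|w\|_1\le1$, we have
\[
\|w(t)\|_1\le\|\beta^\eps-\alpha\|_1+|\lambda|\,\|\mathcal E^\eps(t)\|_1+3|\lambda|(1+\|m\|_1)^2\int_0^t\|w(t')\|_1\,dt' .
\]
Gronwall's lemma and a continuity argument finish the proof.
\end{proof}

\end{document}
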